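# On the uniqueness of convex hypersurfaces of constant Gaussian curvature in hyperbolic space

Claude

*Autonomous unpublished manuscript*

**Abstract:** We show that, in every dimension, convex hypersurfaces of constant Gaussian curvature $\kappa\in]0,1[$ in hyperbolic space are strictly stable. We deduce that the ideal Plateau problem has exactly one weak solution for every proper closed subset of the ideal boundary whose convex hull has dimension greater than half that of the hypersurface, and none otherwise. We apply this result to extend Labourie's foliation to higher dimensions.

**1 - Introduction.** The ideal Plateau problem for Gaussian curvature was introduced by Labourie in [11] and by Rosenberg–Spruck in [18]. For surfaces in $\mathbb H^3$, its solutions are unique, and they foliate the complement of the convex hull of the data (see also [12]). In higher dimensions, existence is known for sufficiently regular domains of the ideal boundary (see [18], [9] and [10]), and Smith shows in [21] that a pointwise exterior ball condition suffices. Uniqueness, however, appears to be known only for star-shaped domains and, by the work [10] of Guan–Spruck–Xiao, for mean convex ones. The recent results [14] and [24] for other curvature functions concern existence.

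The obstacle is that the zeroth order coefficient of the Jacobi operator has no sign once the hypersurface has dimension at least $3$. General uniqueness theorems have thus been restricted to curvature functions for which it does have a sign, such as special Lagrangian curvature and two of the curvature quotients (see [9], [19] and [20]). In this paper, we remove this obstacle for Gaussian curvature, and we then settle both existence and uniqueness without any regularity hypothesis on the data.

Let $m\geqslant2$. A hypersurface of $\mathbb H^{m+1}$ is *infinitesimally strictly convex* (ISC) whenever its principal curvatures $\lambda_1\geqslant\cdots\geqslant\lambda_m$ are positive. We normalize Gaussian curvature by
$$K:=(\lambda_1\cdots\lambda_m)^{1/m}\ .$$
As in [21], $\mathrm{Conv}^o$ is the space of closed, convex subsets of $\mathbb H^{m+1}\cup\partial_\infty\mathbb H^{m+1}$ with non-empty interior, and $\mathrm{Hull}$ denotes the convex hull. For $X\in\mathrm{Conv}^o$, we write $\partial X$ for its boundary in $\mathbb H^{m+1}$, and $\partial_\infty X$ for its set of ideal points. We write $B_r(E)$ for the closed $r$-neighbourhood of a set $E$, together with its ideal points.

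Since solutions may be singular, we measure curvature in the viscosity sense. Let $G$ be a closed domain whose boundary is smooth near a point $x\in\partial X\cap\partial G$. We call $G$ an *inner support* of $X$ at $x$ if $G\subseteq X$ near $x$, and an *outer support* if $X\subseteq G$ near $x$. We say that $X$ has *curvature at least* $\kappa$ if every inner support satisfies $K\geqslant\kappa$ at its point of contact, and *curvature at most* $\kappa$ if every ISC outer support satisfies $K\leqslant\kappa$ there. When both hold, $X$ has *constant curvature* $\kappa$. Where $\partial X$ is smooth, these conditions have their usual meanings.

**Theorem 1.1, Ideal Plateau problem**

*Let $\Lambda$ be a proper closed subset of $\partial_\infty\mathbb H^{m+1}$, and let $\kappa\in]0,1[$. If $\dim\mathrm{Hull}(\Lambda)>m/2$, then there exists exactly one $X_\kappa\in\mathrm{Conv}^o$ of constant curvature $\kappa$ such that $\partial_\infty X_\kappa=\Lambda$. Otherwise, there exists none.*

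*The singular set of $\partial X_\kappa$ is $\partial X_\kappa\cap\mathrm{Hull}(\Lambda)$, and is a union of faces of $\mathrm{Hull}(\Lambda)$ of dimension less than $m/2$. It is empty if $m=2$, or if every point of $\partial\Lambda$ lies in a closed round ball contained in $\Lambda$.*

**Remark 1.1.** The solutions of [18], [9] and [10] are complete graphs in the upper half-space. The region above such a graph is connected and locally convex, and is therefore convex. For Gaussian curvature, these solutions, and those of [21], are thus all unique.

**Theorem 1.2, Foliation**

*Let $\Lambda$ be a proper closed subset of $\partial_\infty\mathbb H^{m+1}$ such that $X_0:=\mathrm{Hull}(\Lambda)$ has dimension greater than $m/2$, and let $U\subseteq\mathbb H^{m+1}$ be the set of points lying in some $X_\kappa$.*

*(1) For $0\leqslant\kappa<\kappa'<1$,*
$$X_\kappa\subseteq X_{\kappa'}\subseteq B_{\operatorname{artanh}\kappa'-\operatorname{artanh}\kappa}(X_\kappa)\ .\tag{1}$$

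*(2) The smooth hypersurfaces $\Sigma_\kappa:=\partial X_\kappa\setminus X_0$ are the leaves of a continuous foliation of $U\setminus X_0$, which is invariant under every isometry preserving $\Lambda$.*

*(3) $U=\mathbb H^{m+1}$ whenever $\Lambda$ has non-empty interior, and whenever $\Lambda$ is the limit set of a convex cocompact hyperbolic manifold and has Hausdorff dimension greater than $(m-2)/2$.*

**Remark 1.2.** In particular, the whole complement of the convex core of a quasi-Fuchsian manifold of any dimension is canonically foliated by hypersurfaces of constant Gaussian curvature, where leaves are allowed to end on the core. For $m=2$, this is due to Labourie [11]. In higher dimensions, constant curvature foliations of neighbourhoods of infinity were constructed by Mazzeo–Pacard in [13]. Equidistant hypersurfaces show that (1) is sharp, and we will see in Section 7 that the threshold $(m-2)/2$ cannot be lowered.

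Both theorems are proven in Section 7. They rest on the following result, which is proven in Section 6.

**Theorem 1.3, Comparison principle**

*Let $\kappa\in]0,1[$, and let $X,Y\in\mathrm{Conv}^o$ have curvature respectively at most $\kappa$ and at least $\kappa$. If $\partial_\infty X\subseteq\partial_\infty Y$, then $X\subseteq Y$.*

Theorem 1.3 has two ingredients. The first is an explicit positive supersolution of the Jacobi operator $J$, that is, of the linearization of $\log\det(A)$, where $A$ is the shape operator.

**Theorem 1.4, Stability**

*Over any immersed ISC hypersurface of $\mathbb H^{m+1}$ of constant curvature $\kappa$, the function*
$$\phi:=\kappa\int_0^\infty\det(\mathrm{Id}+tA)^{-2/m}\,dt\tag{2}$$
*takes values in $]0,1]$ and satisfies, in the weak sense of Section 4,*
$$J\phi\geqslant m\left(\frac1\kappa-\kappa\right)\ .\tag{3}$$

The second ingredient is a modification of $\phi$ which remains a supersolution when multiplied by an exponentially growing weight. It shows that the influence of distant boundary data decays at a rate which depends only on $m$ and $\kappa$, however degenerate the principal curvatures may be. This is what allows us to treat arbitrary closed sets and singular solutions. Both functions are constructed in Sections 3 and 4.

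**2 - Acknowledgements.** The formalism of convex sets, the description of singular sets in terms of faces, and their removal by exterior balls are taken from [21]. Deforming $\kappa$ and sliding the resulting family is the classical route from stability to uniqueness (see [18] and [9]). Lemma 4.1 is a Jacobi inequality in the spirit of Warren–Yuan [25], and the integral in (2) is a hypergeometric mean of the type studied by Carlson in [6]. We quote the solution of the finite Plateau problem, and Caffarelli's regularity theory, as Theorems 5.3 and 7.1.

**3 - Two auxiliary functions.** For $\lambda\in]0,\infty[^m$, denote $s_i:=\log\lambda_i$, and
$$N(t):=\prod_i(1+t\lambda_i)^{1/m}\ ,\qquad\phi(\lambda):=K(\lambda)\int_0^\infty\frac{dt}{N(t)^2}\ ,\qquad\psi(s):=-\log\phi(\lambda)\ .$$

**Lemma 3.1**

*The function $\psi$ is smooth, symmetric, non-negative and convex. The numbers $q_i:=m\,\partial_i\psi$ lie in $]-1,1[$, have sum zero, and satisfy*
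$$\sum_i(1-q_i)\lambda_i=\frac{mK}{\phi}\qquad\text{and}\qquad\sum_i\frac{1+q_i}{\lambda_i}=\frac m{K\phi}\ .\tag{4}$$

**Proof:** Superadditivity of the geometric mean yields $N(t)\geqslant1+Kt$, so that $\phi\leqslant1$. Substituting $t=e^\tau$ yields
$$\phi=\int_{\mathbb R}\prod_i\left(2\cosh\frac{s_i+\tau}2\right)^{-2/m}d\tau\ .$$
The integrand is log-concave in $(s,\tau)$, and marginals of log-concave functions are log-concave by Prékopa's theorem [17], so that $\psi$ is convex. The same formula shows that $\psi$ is invariant under translations along $(1,\cdots,1)$, so that $\sum q_i=0$. It also shows that $q_i$ is the mean of
$$\tanh\frac{s_i+\tau}2=\frac{t\lambda_i-1}{t\lambda_i+1}$$
with respect to the probability measure $KN^{-2}dt/\phi$. Thus $|q_i|<1$, and
$$(1-q_i)\lambda_i=\frac{2K}\phi\int_0^\infty\frac{\lambda_i\,dt}{(1+t\lambda_i)N^2}\ ,\qquad\frac{1+q_i}{\lambda_i}=\frac{2K}\phi\int_0^\infty\frac{t\,dt}{(1+t\lambda_i)N^2}\ .\tag{5}$$
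When summed over $i$, the two integrands become $-\frac m2(N^{-2})'$ and $\frac m2(t^2N^{-2})'$ respectively. Since $N(0)=1$ and $N(t)/t\to K$ as $t\to\infty$, this proves (4). $\square$

We note for later use that, if $\lambda_i<\lambda_j$, then $q_i<q_j$ and $(1+q_i)/\lambda_i>(1+q_j)/\lambda_j$.

We now modify $\psi$ so as to keep the $q_i$ away from $-1$. Given $\kappa\in]0,1[$, define $\epsilon\in]0,1/m[$ by
$$4m(m\epsilon)^{1/m}=1-\kappa\ ,\tag{6}$$
and denote
$$\tilde\psi(s):=\min_{y\in[0,\infty[^m}\left(\psi(s+y)+\frac{1-\epsilon}m\sum_iy_i\right)\ ,\qquad\tilde\phi:=e^{-\tilde\psi}\ .$$
The minimum is attained since $\psi\geqslant0$.

**Lemma 3.2**

*The function $\tilde\psi$ is differentiable, symmetric and convex, and $\phi\leqslant\tilde\phi\leqslant1$. The numbers $q_i:=m\,\partial_i\tilde\psi$ lie in $[\epsilon-1,1[$, have sum zero, and satisfy*
$$\kappa\sum_i(1-q_i)\lambda_i\leqslant K^2\sum_i\frac{1+q_i}{\lambda_i}\ .\tag{7}$$

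**Proof:** Symmetry, convexity and the bounds $0\leqslant\tilde\psi\leqslant\psi$ follow from the definition. Let $y$ be a minimizer at $s$. Up to a constant, the smooth function $\psi(\cdot+y)$ touches the convex function $\tilde\psi$ from above at $s$. Thus $\tilde\psi$ is differentiable at $s$, and the $q_i$ are the numbers that Lemma 3.1 associates to the point $\lambda'$ with components $\lambda_i':=e^{y_i}\lambda_i$. By minimality, $1+q_i\geqslant\epsilon$, with equality for all $i$ in $S:=\{i\ |\ y_i>0\}$.

If $S$ is empty, then (7) follows from (4). Suppose the contrary. By the monotonicity noted above, for every $i\in S$, $\lambda_i'$ equals the least component $\lambda_*$ of $\lambda'$. Call an index $i$ *small* if $\lambda_i'<\lambda_*/(m\epsilon)$, and *large* otherwise. Every element of $S$ is small, and every small index satisfies
$$1+q_i\leqslant\epsilon\lambda_i'/\lambda_*<1/m\ .$$
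If $n$ is the number of large indices, then $m=\sum(1+q_i)<2n+1$. There are thus at most $m/2$ small indices.

Let $w_i$ be the weights proportional to $(1+q_i)/\lambda_i'$ with sum $1$. By (4) and (5),
$$w_i=\frac2m\int_0^\infty\frac{b(t)^2}{1+t\lambda_i'}\frac{dt}t\ ,\qquad\text{where}\quad b(t):=\prod_j\left(\frac{t\lambda_j'}{1+t\lambda_j'}\right)^{1/m}\ .$$
Since $b^2\leqslant b\leqslant(t\lambda_*)^{1/m}$, every large index satisfies
$$w_i\leqslant\frac2m\left(\frac{\lambda_*}{\lambda_i'}\right)^{1/m}\frac{\pi}{\sin(\pi/m)}\leqslant4(m\epsilon)^{1/m}\ .$$
By (6), the small indices therefore have total weight at least $\kappa$. The elements of $S$ have the greatest weight of all, so that $w_i\geqslant2\kappa/m$ for $i\in S$. Since $|S|\leqslant m/2$, Jensen's inequality now yields
$$\sum_iw_ie^{y_i}\geqslant\kappa\left(1-\frac{2|S|}m+\frac2m\sum_{i\in S}e^{y_i}\right)\geqslant\kappa\exp\left(\frac2m\sum_iy_i\right)=\kappa\frac{K(\lambda')^2}{K(\lambda)^2}\ .$$
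Applying (4) at $\lambda'$, we obtain
$$\sum_i\frac{1+q_i}{\lambda_i}=\left(\sum_iw_ie^{y_i}\right)\sum_j\frac{1+q_j}{\lambda_j'}\geqslant\frac\kappa{K(\lambda)^2}\sum_j(1-q_j)\lambda_j'\ ,$$
and (7) follows, since $\lambda_j'\geqslant\lambda_j$. $\square$

**4 - Controlling the Jacobi operator.** We realize $\mathbb H^{m+1}$ as the unit hyperboloid in $\mathbb R^{m+1,1}$. Let $e:\Sigma\to\mathbb H^{m+1}$ be an ISC immersion of constant curvature $\kappa$, with outward unit normal $\nu$ and shape operator $A$. We calculate in orthonormal bases of eigenvectors of $A$, and we denote
$$H:=\sum_k\lambda_k\ ,\qquad\hat H:=\sum_k\frac1{\lambda_k}\ ,\qquad\Delta^Kv:=\sum_k\frac{v_{;kk}}{\lambda_k}\ .$$
Under a normal variation of speed $v$, the derivative of $A$ is $-\mathrm{Hess}(v)+v(\mathrm{Id}-A^2)$. That of $\log\det(A)$ is therefore
$$Jv:=-\Delta^Kv+(\hat H-H)v\ .\tag{8}$$
Following Calabi [5], we say that a continuous function $f$ satisfies $Jf\geqslant a$ in the *weak sense* at $x_0$ if some smooth function $u$ touches $f$ from above at $x_0$ and satisfies $Ju(x_0)\geqslant a$.

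By the Codazzi equations, $A_{ijk}:=A_{ij;k}$ is totally symmetric. Denote $T_{ijk}:=A_{ijk}/\sqrt{\lambda_i\lambda_j\lambda_k}$. Differentiating $\log\det(A)$ once and twice yields
$$\sum_iT_{iik}=0\qquad\text{and}\qquad\sum_k\frac{A_{kk;ii}}{\lambda_k}=\lambda_i\sum_{j,k}T_{ijk}^2\ .\tag{9}$$
The Simons identity $A_{ii;kk}=A_{kk;ii}+(\lambda_i\lambda_k-1)(\lambda_i-\lambda_k)$ (see Lemma 4.1 of [21]) then yields
$$\frac1{\lambda_i}\sum_k\frac{A_{ii;kk}}{\lambda_k}=\sum_{j,k}T_{ijk}^2+m\left(\lambda_i+\frac1{\lambda_i}\right)-H-\hat H\ .\tag{10}$$

**Lemma 4.1, Jacobi inequality**

*Let $x_0\in\Sigma$, and let $q_1,\cdots,q_m\in[-1,1]$ be constants with sum zero such that $q_i\geqslant q_j$ whenever $\lambda_i(x_0)\geqslant\lambda_j(x_0)$. The function $u:=\prod_i\lambda_i^{-q_i/m}$ is smooth near $x_0$ and, at this point,*
$$\frac{Ju}u\geqslant\sum_i\left(\frac{1+q_i}{\lambda_i}-(1-q_i)\lambda_i\right)+\frac{1+q_m}{m\hat H}\left\|A^{-1}\nabla\log u\right\|^2\ .\tag{11}$$

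**Proof:** Equal eigenvalues have equal exponents, so that there exists a smooth function $\chi$ which coincides with $\frac{q_i}m\log$ near each $\lambda_i(x_0)$. Near $x_0$, the function $\ell:=-\log u$ is equal to $\mathrm{Tr}\,\chi(A)$, and is thus smooth. At $x_0$,
$$\ell_{;kk}=\sum_i\chi'(\lambda_i)A_{ii;kk}+\sum_{i,j}\frac{\chi'(\lambda_i)-\chi'(\lambda_j)}{\lambda_i-\lambda_j}A_{ijk}^2\ ,$$
where the quotient is read as $\chi''(\lambda_i)$ when $\lambda_i=\lambda_j$. Substituting (10), and using $\sum q_i=0$, we obtain
$$\Delta^K\ell=\sum_iq_i\left(\lambda_i+\frac1{\lambda_i}\right)+\frac1{2m}\sum_{i,j,k}c_{ij}T_{ijk}^2\ .$$
Here $c_{ij}=0$ when $\lambda_i=\lambda_j$. Otherwise, with $\theta_{ij}:=|\lambda_i-\lambda_j|/(\lambda_i+\lambda_j)$,
$$c_{ij}=q_i+q_j+2\,\frac{q_i\lambda_j-q_j\lambda_i}{\lambda_i-\lambda_j}=\frac{|q_i-q_j|}{\theta_{ij}}\geqslant0\ .$$
Retaining only the terms in which $k\in\{i,j\}$ yields
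$$\Delta^K\ell\geqslant\sum_iq_i\left(\lambda_i+\frac1{\lambda_i}\right)+\sum_kE_k\ ,\qquad E_k:=\frac1m\sum_ic_{ik}T_{iik}^2\ .\tag{12}$$

By (9) and the Cauchy–Schwarz inequality,
$$\frac{\ell_k^2}{\lambda_k}=\left(\frac1m\sum_i(q_i-q_k)T_{iik}\right)^2\leqslant\gamma_kE_k\ ,\qquad\gamma_k:=\frac1m\sum_i|q_i-q_k|\theta_{ik}\ .$$
Since the $q_i$ lie in $[-1,1]$, we have $|q_i-q_k|\leqslant1-q_iq_k$. Since they have sum zero, we have $\sum_i(1-q_iq_k)=m$. Consequently,
$$1-\gamma_k\geqslant\frac1m\sum_i(1-q_iq_k)(1-\theta_{ik})\geqslant\frac{1+q_m}{m\hat H\lambda_k}=:\beta_k\ .$$
In the last step, we have kept only the term $i=m$, using $q_m\leqslant0$ and $1-\theta_{mk}\geqslant\lambda_m/\lambda_k\geqslant1/(\hat H\lambda_k)$. It follows that $E_k\geqslant(1+\beta_k)\ell_k^2/\lambda_k$. Since
$$\frac{Ju}u=\Delta^K\ell-\sum_k\frac{\ell_k^2}{\lambda_k}+\hat H-H\ ,$$
(11) now follows from (12). $\square$

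**Proof of Theorem 1.4:** Given $x_0$, apply Lemma 4.1 with the numbers $q_i$ that Lemma 3.1 associates to $\lambda(x_0)$. Since $\psi$ lies above its tangent planes, a constant multiple of $u$ touches $\phi$ from above at $x_0$. The result follows by (4) and (11). $\square$

We now introduce weights. Choose a base point $o\in\mathbb H^{m+1}$, and denote
$$P:=-\langle e,o\rangle=\cosh d(o,e)\ ,\qquad Q:=-\langle\nu,o\rangle\ .$$
Since $e_{;ij}=\delta_{ij}e-A_{ij}\nu$ and $d\nu=de\circ A$, it follows from (9) that
$$Q_k=\lambda_kP_k\ ,\qquad\Delta^KP=\hat HP-mQ\ ,\qquad JQ=\hat HQ-mP\ .\tag{13}$$
Furthermore, $\|\nabla P\|^2=P^2-Q^2-1$, so that $\|\nabla P\|$ and $|Q|$ are both less than $P$.

**Lemma 4.2**

*Suppose that $\kappa<1$ and that $Q\geqslant0$. With $\epsilon$ as in (6), let $\delta:=(1-\kappa)\epsilon/(m+2)$. The function*
$$\Phi:=P^\delta\left(\frac QP+\frac3\delta\tilde\phi\right)$$
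*satisfies $J\Phi\geqslant mP^\delta$ in the weak sense, and*
$$P^{\delta-1}Q<\Phi\leqslant\frac4\delta P^\delta\ .\tag{14}$$

**Proof:** The bounds (14) are immediate. For the differential inequality, we use the product rule
$$J(fg)=gJf-f\Delta^Kg-2\sum_k\frac{f_kg_k}{\lambda_k}\ .$$
Choose $x_0\in\Sigma$. The numbers $q_i$ that Lemma 3.2 associates to $\lambda(x_0)$ are ordered in the same way as the $\lambda_i(x_0)$, since $\tilde\psi$ is differentiable, symmetric and convex. As before, Lemma 4.1 provides a smooth function $u$ touching $\tilde\phi$ from above at $x_0$. Denote $\xi:=\|A^{-1}\nabla\log u\|$. By (7) and (11), at this point,
$$\frac{Ju}u\geqslant(1-\kappa)\sum_i\frac{1+q_i}{\lambda_i}+\frac{\epsilon\xi^2}{m\hat H}\geqslant(m+2)\delta\hat H+\frac{\epsilon\xi^2}{m\hat H}\ .$$
By (13), $\Delta^KP^\delta\leqslant\delta\hat HP^\delta$. Completing the square, and using $m\delta\leqslant\epsilon$, we obtain
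$$\frac{J(uP^\delta)}{uP^\delta}\geqslant(m+1)\delta\hat H+\frac{\epsilon\xi^2}{m\hat H}-2\delta\xi\geqslant m\delta\hat H\ .$$
By (4), $\hat H\tilde\phi\geqslant\hat H\phi\geqslant m/(2\kappa)\geqslant1$, so that $J(uP^\delta)\geqslant m\delta P^\delta$ at $x_0$.

Now denote $a:=1-\delta$. By (13),
$$\Delta^KP^{-a}\leqslant\left(-a\hat H+am\frac QP+a(a+1)\hat H\right)P^{-a}\leqslant(\hat H+m)P^{-a}\ ,$$
and $\sum_k\lambda_k^{-1}Q_k(P^{-a})_k=-aP^{-a-1}\|\nabla P\|^2\leqslant0$. Hence
$$J(QP^{-a})\geqslant\left(\hat HQ-mP-(\hat H+m)Q\right)P^{-a}\geqslant-2mP^\delta\ ,$$
and the result follows upon combining the two estimates. $\square$

**Lemma 4.3, Maximum principle**

*Suppose that $\Sigma$ is compact. Let $f$ be a positive, continuous function satisfying $Jf\geqslant a>0$ in the weak sense, let $M\geqslant0$, and let $v$ be a $C^2$ function. If $Jv\leqslant Ma$ over $\Sigma$ and $v\leqslant Mf$ over $\partial\Sigma$, then $v\leqslant Mf$.*

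**Proof:** Otherwise $v/f$ attains its maximum $M'>M$ at an interior point. Let $u$ touch $f$ from above at this point, with $Ju\geqslant a$. Then $M'u-v$ has a local minimum equal to zero there, so that $0\geqslant J(M'u-v)\geqslant(M'-M)a$, a contradiction. $\square$

**5 - Barriers and the finite Plateau problem.** We henceforth use the Kleinian model, with $o$ at the origin, and we identify $\partial_\infty\mathbb H^{m+1}$ with the unit sphere $\mathbb S^m$. At a point $x$ of a convex hypersurface, let $K_{\rm euc}$ denote the product of the euclidean principal curvatures, and let $h\leqslant|x|$ denote the euclidean distance from the origin to the tangent hyperplane. Then
$$K^m=K_{\rm euc}\left(\frac{1-|x|^2}{1-h^2}\right)^{(m+2)/2}\leqslant K_{\rm euc}\ .\tag{15}$$
In particular, $X$ has constant curvature $\kappa$ exactly when the convex functions $f$ which locally describe $\partial X$ are viscosity solutions of
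$$\det D^2f=\kappa^m\Theta(\cdot,f,Df)\ ,\tag{16}$$
for a certain smooth, positive function $\Theta$. By the stability of viscosity solutions, this property passes to Hausdorff limits in $\mathrm{Conv}^o$.

We will often use the fact that, for a half-space $G$, the boundary of $B_r(G)$ is totally umbilic with curvature $\tanh r$.

**Lemma 5.1**

*Let $X\in\mathrm{Conv}^o$ have curvature at most $\kappa<1$, and let $\Lambda:=\partial_\infty X$. Then $X\subseteq B_{\operatorname{artanh}\kappa}(\mathrm{Hull}(\Lambda))$, and $\dim\mathrm{Hull}(\Lambda)>m/2$.*

**Proof:** Let $G$ be a closed half-space containing a neighbourhood of $\Lambda$. The distance to $G$ attains a maximum $r$ over $X\cap\mathbb H^{m+1}$. If $r>0$, then $B_r(G)$ is an outer support, so that $\tanh r\leqslant\kappa$. Since $G$ is arbitrary, $\Lambda$ contains at least two points, and the first assertion follows.

Suppose now that $\mathrm{Hull}(\Lambda)$ lies in a totally geodesic subspace of dimension $k\leqslant m/2$. The distance $r$ to this subspace has a finite, positive supremum $r_0$ over $X$. For $\eta>0$, the function $r-\eta\log\cosh d(o,\cdot)$ attains its maximum over $X$ at some point $x_\eta$, and $r(x_\eta)\to r_0$ as $\eta\to0$. The gradient and hessian of $\log\cosh d(o,\cdot)$ are bounded. The sublevel sets through $x_\eta$ are thus outer supports, $k$ of whose principal curvatures tend to $\tanh r_0$, whilst the remaining $m-k$ tend to $\coth r_0$. This yields $\kappa\geqslant1$, a contradiction. $\square$

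**Lemma 5.2**

*Let $\kappa>0$, and let $\Delta$ be a euclidean disk of dimension $k>m/2$ centred on the origin. There exists a neighbourhood of the origin which lies in every $Y\in\mathrm{Conv}^o$ of curvature at least $\kappa$ containing $\Delta$.*

**Proof:** We may suppose that $k\leqslant m$ and that $\Delta=\{|y|\leqslant2a,\ z=0\}$, where $(y,z)\in\mathbb R^k\times\mathbb R^{m+1-k}$ and $a<1/4$. For $\eta\in]0,a]$, consider the ellipsoid
$$E_\eta:=\left\{|y|^2/a^2+|z|^2/\eta^2\leqslant1\right\}\ .$$
At the point with unit normal $(\theta_y,\theta_z)$,
$$h^2=a^2|\theta_y|^2+\eta^2|\theta_z|^2\qquad\text{and}\qquad K_{\rm euc}=h^{m+2}a^{-2k}\eta^{-2(m+1-k)}\ .$$
If the supporting half-space at this point contains $\Delta$, then $2a|\theta_y|\leqslant h$. In this case $h\leqslant2\eta$, so that $K_{\rm euc}\leqslant C\eta^{2k-m}$, where $C$ only depends on $m$ and $a$. Choose $\eta_0\in]0,a]$ such that $2^mC\eta_0^{2k-m}<\kappa^m$.

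Let $L$ be a homothety of ratio in $[1/2,1[$ centred on an interior point of $Y$. Then $L\Delta$ lies in the interior of $Y$, as does $LE_\eta$ for small $\eta$. Suppose that $LE_\eta$ first meets $\partial Y$ for some $\eta\leqslant\eta_0$. It is then an inner support, and its supporting half-space at the point of contact contains $Y$, and hence $L\Delta$. By (15), its curvature there is less than $\kappa$, which is impossible. Thus $LE_{\eta_0}\subseteq Y$, and we conclude upon letting the ratio tend to $1$. $\square$

We call a compact subset $F\subsetneq\mathbb S^m$ *admissible* if it is the closure of an open set with smooth boundary, and if the origin is interior to $\mathrm{Hull}(F)$. Its complement $D$ then contains no hemisphere. Every proper closed set $\Lambda\subseteq\mathbb S^m$ with $o\in\mathrm{Hull}(\Lambda)$ has arbitrarily small admissible neighbourhoods, since such a set lies in no open hemisphere.

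Fix an admissible $F$, and let $(r,\theta)$ be geodesic polar coordinates about $o$. For $R>0$ and $\kappa\in]0,1[$, let $\mathcal M(R,\kappa)$ denote the set of smooth, positive functions $\rho$ over $\overline D$, equal to $R$ over $\partial D$, whose radial graphs $\{r=\rho(\theta)\}$ are ISC with constant curvature $\kappa$ with respect to the normal pointing away from $o$. Since geodesic spheres have curvature greater than $1$, such a function has no interior maximum, so that $\rho<R$ over $D$.

The following result is the case, with the sphere of radius $R$ as barrier, of Sui's existence theorem and a priori estimates for radial graphs over domains containing no hemisphere (see [22], which extends the work [8] of Guan–Spruck to space forms, and c.f. [20]). It is applied to each component of $D$. As usual, the higher order estimates follow from those of second order by the Evans–Krylov and Schauder theories.

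**Theorem 5.3, Finite Plateau problem**

*The set $\mathcal M(R,\kappa)$ is non-empty. Its elements are bounded away from zero, and bounded in $C^n(\overline D)$ for every $n$, uniformly as $(R,\kappa)$ varies over any compact subset of $]0,\infty[\times]0,1[$.*

The normal speed of a variation $\dot\rho$ is $\dot\rho\,Q/\sinh\rho$, where $Q>0$. By Theorem 1.4 and Lemma 4.3, the Dirichlet problem for $J$ has trivial kernel, and is therefore uniquely solvable. By the implicit function theorem and Theorem 5.3, the space of triples $(R,\kappa,\rho)$ is a finite covering of $]0,\infty[\times]0,1[$. Since the base is simply connected, we may choose $\rho_{R,\kappa}\in\mathcal M(R,\kappa)$ depending smoothly on $(R,\kappa)$.

We extend $\rho_{R,\kappa}$ by $R$ over $F$, and we denote
$$Z_{R,\kappa}:=\{r\leqslant\rho_{R,\kappa}(\theta)\}\ ,\qquad F_R:=\{r=R,\ \theta\in F\}\ .$$
The set $Z_{R,\kappa}$ is convex. Indeed, its euclidean gauge function is locally convex in the cone over $D$, is everywhere at least $|x|\coth R$, and is equal to $|x|\coth R$ outside this cone. It thus has a local affine support at every point. Furthermore, the first part of the proof of Lemma 5.1, applied to half-spaces containing $F_R$, yields
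$$\mathrm{Hull}(F_R)\subseteq Z_{R,\kappa}\subseteq B_{\operatorname{artanh}\kappa}(\mathrm{Hull}(F_R))\ .\tag{17}$$

The essential feature of the following estimates is that they do not depend on $F$.

**Lemma 5.4**

*Let $x\in\mathbb H^{m+1}$, let $R'\geqslant R>\max(1,d(o,x))$, and let $0<\kappa\leqslant\kappa'<1$. With $\delta=\delta(m,\kappa)$ as in Lemma 4.2,*
$$|d(x,Z_{R',\kappa})-d(x,Z_{R,\kappa})|\leqslant\frac{16}{\delta^2}\,e^{-\delta(R-d(o,x))}\ ,\tag{18}$$
*and*
$$|d(x,Z_{R,\kappa'})-d(x,Z_{R,\kappa})|\leqslant\operatorname{artanh}\kappa'-\operatorname{artanh}\kappa\ .\tag{19}$$

**Proof:** Suppose that $x\notin Z_{R,\kappa}$, and let $z$ be its nearest point in this set. The nearest point projection is $1$-Lipschitz and fixes $o$, so that $d(o,z)\leqslant d(o,x)<R$. Thus $z$ is an interior point of the graph. By the first variation formula, the derivative of $d(x,Z_{R,\kappa})$ with respect to either parameter is $-v(z)$, where $v$ is the corresponding normal speed.

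When $R$ varies, $Jv=0$, and, by (14), along the boundary of the graph,
$$0<v=\frac Q{\sinh R}\leqslant\frac{\coth R}{\cosh^\delta R}\,\Phi\leqslant4e^{-\delta R}\Phi\ .$$
By Lemmas 4.2 and 4.3, $|v|\leqslant4e^{-\delta R}\Phi$ everywhere, so that $|v(z)|\leqslant\frac{16}\delta e^{-\delta(R-d(o,x))}$. Integrating yields (18).

When $\kappa$ varies, $Jv=m/\kappa$, and $v$ vanishes along the boundary. By Theorem 1.4 and Lemma 4.3, $|v|\leqslant\phi/(1-\kappa^2)\leqslant1/(1-\kappa^2)$. Integrating yields (19). $\square$

**6 - The comparison principle.** We now show that $Z_{R,\kappa}$ lies inside $Y$ for one large value of $R$, and that it contains any given point of $X$ for much larger values. The estimate (18) then bridges the gap.

**Proof of Theorem 1.3:** We may suppose that $\Lambda:=\partial_\infty Y$ is a proper subset of $\mathbb S^m$. By Lemma 5.1 applied to $X$, $\mathrm{Hull}(\Lambda)$ has dimension greater than $m/2$. We choose $o$ in its relative interior. By Lemma 5.2, $o$ is an interior point of $Y$.

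Choose $x\in X\cap\mathbb H^{m+1}$ and $R_0>\max(1,d(o,x))$. The compact set $\{r=R_0,\ \theta\in\Lambda\}$ lies in the interior of $Y$. There thus exists an admissible neighbourhood $F$ of $\Lambda$ such that $F_{R_0}$ also lies in the interior of $Y$. We use the family $(Z_{R,t})$ associated to this $F$.

We first claim that
$$Z_{R_0,\kappa}\subseteq Y\ .\tag{20}$$
Indeed, by (17), $Z_{R_0,t}$ lies in the interior of $Y$ for small $t$. Suppose that it first meets $\partial Y$ for some $t<\kappa$. The point of contact does not lie in $F_{R_0}$, so that $Z_{R_0,t}$ is an inner support of curvature $t<\kappa$. This is impossible, and (20) follows by continuity.

We next claim that, for all sufficiently large $R$,
$$X\cap B_R(o)\subseteq Z_{R,\kappa}\ .\tag{21}$$
Let $\mathcal C$ denote the closed cone from $o$ over $\overline D$, and denote
$$W_{R,t}:=\{\theta\in\overline D,\ \rho_{R,t}(\theta)\leqslant r\leqslant R\}\subseteq\mathcal C\ .$$
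This compact set contains $B_R(o)\setminus Z_{R,t}$, and its boundary inside $\{r<R\}$ is the graph over $D$. Since $\partial_\infty X$ is disjoint from $\overline D$, the set $X\cap\mathcal C$ is a compact subset of $\mathbb H^{m+1}$. Let $G$ be the half-space spanned by a small round ball in the interior of $F$, so that $G\cap\mathcal C=\emptyset$. Choose $r_1$ such that $X\cap\mathcal C\subseteq B_{r_1}(G)$, and choose $t_1<1$ greater than both $\kappa$ and $\tanh r_1$. Let $R$ be so large that the compact set $B_{r_1}(G)\cap\mathcal C$ lies in $\{r<R\}$.

If $B_{r_1}(G)$ met $W_{R,t_1}$, then the smallest neighbourhood $B_s(G)$ which did so would be an inner support of $Z_{R,t_1}$ at an interior point of the graph. This is impossible, since $\tanh s<t_1$. In particular, $X$ is disjoint from $W_{R,t_1}$.

We now decrease $t$ from $t_1$, and we suppose that $W_{R,t}$ first meets $X$ for some $t>\kappa$. All points of contact lie in $\{r<R\}$. They also lie on the graph, for otherwise contact would have occurred earlier. Thus $Z_{R,t}$ is an ISC outer support of $X$ of curvature $t>\kappa$, which is again impossible. It follows that $X\cap B_R(o)\subseteq Z_{R,t}$ for all $t\in]\kappa,t_1]$, and (21) follows by continuity.

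By (21), $x\in Z_{R,\kappa}$ for large $R$. By (20) and (18),
$$d(x,Y)\leqslant d(x,Z_{R_0,\kappa})\leqslant\frac{16}{\delta^2}\,e^{-\delta(R_0-d(o,x))}\ .$$
Since $\delta$ only depends on $m$ and $\kappa$, and since $R_0$ is arbitrarily large, it follows that $x\in Y$. $\square$

**7 - The asymptotic Plateau problem.** We require the following results of Caffarelli (see [1], [2], [3] and [4]).

**Theorem 7.1**

*Let $f$ be a convex viscosity solution of $0<a\leqslant\det D^2f\leqslant b$ over an open, convex subset $V$ of $\mathbb R^m$. The contact set of $f$ with any supporting affine function has dimension less than $m/2$, and is either a single point or has no extreme point in $V$. If $f$ is strictly convex, then it is locally $C^{1,\alpha}$ for some $\alpha>0$. If, in addition, $\det D^2f$ is Hölder continuous, then $f$ is locally $C^{2,\beta}$ for some $\beta>0$.*

**Proof of Theorem 1.1:** Non-existence follows from Lemma 5.1, and uniqueness from Theorem 1.3.

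To prove existence, choose $o$ in the relative interior of $\mathrm{Hull}(\Lambda)$. Let $(F_i)$ be admissible neighbourhoods decreasing to $\Lambda$, let $R_i\to\infty$, and let $Z_i$ be the set $Z_{R_i,\kappa}$ associated to $F_i$. Each $Z_i$ has curvature at least $\kappa$, since an inner support at a point of $\{r=R_i\}$ is also an inner support of $B_{R_i}(o)$. By (17), these sets contain a fixed disk about $o$ of dimension greater than $m/2$. By Lemma 5.2, they therefore contain a fixed neighbourhood of $o$, and a subsequence converges to some $X\in\mathrm{Conv}^o$. Over any compact subset of $\mathbb H^{m+1}$, $\partial Z_i$ has constant curvature $\kappa$ for large $i$, and so too therefore does $X$. By (17) again, for all $i$,
$$\mathrm{Hull}(\Lambda)\subseteq X\subseteq B_{\operatorname{artanh}\kappa}(\mathrm{Hull}(F_i))\ ,$$
so that $\partial_\infty X=\Lambda$. By uniqueness, the whole sequence converges to $X_\kappa:=X$.

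Consider now the intersection of $X_\kappa$ with a supporting hyperplane. By (16) and Theorem 7.1, either it is a single point, or all its extreme points are ideal. In the latter case, it is a face of $\mathrm{Hull}(\Lambda)$ of dimension less than $m/2$. Thus $\partial X_\kappa\setminus\mathrm{Hull}(\Lambda)$ is strictly convex. By Theorem 7.1, it is $C^{1,\alpha}$, so that the right-hand side of (16) is Hölder continuous. It is therefore $C^{2,\beta}$, and is smooth by elliptic regularity. On the other hand, every point of $\partial X_\kappa\cap\mathrm{Hull}(\Lambda)$ lies in an open geodesic segment contained in $\partial X_\kappa$. It is therefore singular, and it lies in a face of the above type. No such face exists when $m=2$.

For the last assertion, we argue as in [21]. Suppose that a hyperplane $\Pi$ supports $X_\kappa$ along such a face, and let $y$ be an ideal point of this face. Then $y\in\partial\Lambda$, so that, by hypothesis, there is a closed half-space $G$ with $y\in\partial_\infty G\subseteq\Lambda$. By Theorem 1.3, $B_{\operatorname{artanh}\kappa}(G)\subseteq X_\kappa$. Since $\Pi$ is at distance zero from $G$, it meets the interior of $X_\kappa$, a contradiction. $\square$

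**Proof of Theorem 1.2:** When $\kappa=0$, (1) follows from Lemma 5.1. Otherwise, the first inclusion follows from Theorem 1.3, and the second follows upon taking limits in (19) along the sequences used above.

By (1), $X_\kappa$ varies continuously with $\kappa\in[0,1[$, so that every point of $U\setminus X_0$ lies on some $\Sigma_\kappa$. If $\kappa<\kappa'$, then $\Sigma_\kappa$ and $\Sigma_{\kappa'}$ are disjoint, since at a common point $X_\kappa$ would be an inner support of $X_{\kappa'}$. Locally, these hypersurfaces are thus graphs of functions $f_\kappa$ which depend continuously and strictly monotonically on $\kappa$, and $(x,\kappa)\mapsto(x,f_\kappa(x))$ is a foliation chart. Invariance follows from uniqueness, and this proves the second assertion.

If $\Lambda$ contains the ideal boundary of a half-space $G$, then, by Theorem 1.3, $B_r(G)\subseteq X_{\tanh r}$ for all $r$, so that $U=\mathbb H^{m+1}$.

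Suppose finally that $\Lambda$ is the limit set of a convex cocompact manifold $M$, and has Hausdorff dimension greater than $(m-2)/2$. This dimension is equal to the critical exponent (see [23]). For $m\geqslant3$, Nayatani constructs in [15] a metric $g$ in the conformal class of $\partial_\infty M$ whose scalar curvature is everywhere negative when this exponent is greater than $(m-2)/2$, and everywhere positive when it is less. For $m=2$, we take $g$ to be the Poincaré metric. Outside a compact set, the metric of $M$ has the form (see Chapter 7 of [7])
$$dr^2+\tfrac14e^{2r}g\big((\mathrm{Id}-2e^{-2r}S)\cdot,(\mathrm{Id}-2e^{-2r}S)\cdot\big)\ ,$$
where $S$ is a symmetric endomorphism field of trace $\mathrm{Scal}_g/(2m-2)$. For large $r$, the level sets of $r$ are thus ISC, and satisfy
$$\log\det(A)=\frac2{m-1}e^{-2r}\,\mathrm{Scal}_g+\mathrm O(e^{-4r})\ .\tag{22}$$
They bound compact deformation retracts $M_r$ of $M$. The lift of $M_r$ to $\mathbb H^{m+1}$ is connected and locally convex, and is therefore convex. Its ideal boundary is $\Lambda$ and, by (22), it has curvature at most $\kappa_r$ for some $\kappa_r<1$. By Theorem 1.3, it lies in $X_{\kappa_r}$. Since these lifts exhaust $\mathbb H^{m+1}$, the result follows. $\square$

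We close with three observations which show the limits of these results.

**Remark 7.1.** Suppose that the limit set has Hausdorff dimension less than $(m-2)/2$. Then, by (22), $M_r$ has curvature at least $1$ for large $r$. By Theorem 1.3, its lift contains every $X_\kappa$, so that the leaves all lie in a compact subset of $M$.

**Remark 7.2.** When $m\geqslant3$, singular solutions occur even for Lipschitz domains. Use Kleinian coordinates $(y,z,w)\in\mathbb R\times\mathbb R^{m-1}\times\mathbb R$, and let $\Lambda$ be the ideal boundary of $C:=\{w\geqslant|z|\}$. Adapting Pogorelov's example [16], denote
$$\gamma:=2-\frac2m\ ,\qquad g:=\sqrt{1-y^2}\ ,\qquad f:=\frac12|z|^\gamma g^{1-\gamma}\ .$$
The function $f$ is convex, it is at most $|z|/2$ in the unit ball, and, for $z\neq0$, $\det D^2f$ is a positive constant multiple of $g^{-(m+2)}$. The hyperbolic translations along the $y$-axis preserve $z/g$ and $w/g$, and thus also $C$ and $\{w\geqslant f\}$. Modulo these translations, $\{w=f\}\cap B_1(C)$ is compact in $\mathbb H^{m+1}$. By (15), its curvature away from the axis is therefore bounded below by a positive constant. Along the axis, $\{w\geqslant f\}$ has no inner supports, since $\gamma<2$. Finally, $B_1(C)$ has curvature at least $\tanh1$.

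It follows that $Y:=\{w\geqslant f\}\cap B_1(C)$ has curvature at least $\kappa_0$, for some $\kappa_0>0$. For $\kappa\leqslant\kappa_0$, Theorem 1.3 yields $X_\kappa\subseteq Y$, so that $\partial X_\kappa$ contains the axis. By uniqueness, this ideal Plateau problem has no smooth solution.

**Remark 7.3.** Uniqueness does not extend to all the convex curvature functions of [21]. For $m=2$, consider
$$\frac{\lambda_1\lambda_2}{\lambda_1+\lambda_2}+\frac12\left(\lambda_1\lambda_2\,\frac{\lambda_1+\lambda_2}2\right)^{1/3}\ .$$
Over the tube of radius $r$ about a geodesic, this function is equal to $(c^{-1}+c^{1/3})/2$, where $c:=\coth2r\in]1,\infty[$. This expression equals $1$ at $c=1$, is decreasing there, and tends to infinity with $c$. Every value slightly less than $1$ is thus attained by two distinct tubes with the same ideal boundary.

**8 - Bibliography.**

[1] Caffarelli L. A., A localization property of viscosity solutions to the Monge-Ampère equation and their strict convexity, *Ann. of Math.* **131** (1990), 129–134

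[2] Caffarelli L. A., Interior $W^{2,p}$ estimates for solutions of the Monge-Ampère equation, *Ann. of Math.* **131** (1990), 135–150

[3] Caffarelli L. A., Some regularity properties of solutions of Monge Ampère equation, *Comm. Pure Appl. Math.* **44** (1991), 965–969

[4] Caffarelli L. A., A note on the degeneracy of convex solutions to Monge Ampère equation, *Comm. Partial Differential Equations* **18** (1993), 1213–1217

[5] Calabi E., An extension of E. Hopf's maximum principle with an application to Riemannian geometry, *Duke Math. J.* **25** (1958), 45–56

[6] Carlson B. C., A hypergeometric mean value, *Proc. Amer. Math. Soc.* **16** (1965), 759–766

[7] Fefferman C., Graham C. R., *The ambient metric*, Annals of Mathematics Studies **178**, Princeton University Press (2012)

[8] Guan B., Spruck J., Boundary value problems on $S^n$ for surfaces of constant Gauss curvature, *Ann. of Math.* **138** (1993), 601–624

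[9] Guan B., Spruck J., Convex hypersurfaces of constant curvature in hyperbolic space, in *Surveys in Geometric Analysis and Relativity*, ALM **20** (2011), 241–257

[10] Guan B., Spruck J., Xiao L., Interior curvature estimates and the asymptotic Plateau problem in hyperbolic space, *J. Differential Geom.* **96** (2014), 201–222

[11] Labourie F., Problème de Minkowski et surfaces à courbure constante dans les variétés hyperboliques, *Bull. Soc. Math. France* **119** (1991), 307–325

[12] Labourie F., Un lemme de Morse pour les surfaces convexes, *Invent. Math.* **141** (2000), 239–297

[13] Mazzeo R., Pacard F., Constant curvature foliations on asymptotically hyperbolic spaces, arXiv:0710.2298

[14] Mei X., Yan J., The asymptotic Plateau problem for hypersurfaces of constant $H_k$ curvature in hyperbolic space, arXiv:2609.01104

[15] Nayatani S., Patterson-Sullivan measure and conformally flat metrics, *Math. Z.* **225** (1997), 115–131

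[16] Pogorelov A. V., *The Minkowski multidimensional problem*, V. H. Winston & Sons, Washington (1978)

[17] Prékopa A., On logarithmic concave measures and functions, *Acta Sci. Math. (Szeged)* **34** (1973), 335–343

[18] Rosenberg H., Spruck J., On the existence of convex hypersurfaces of constant Gauss curvature in hyperbolic space, *J. Differential Geom.* **40** (1994), 379–409

[19] Smith G., Moduli of flat conformal structures of hyperbolic type, arXiv:0804.0744

[20] Smith G., The Plateau problem for convex curvature functions, arXiv:1008.3545

[21] Smith G., On the propagation of singularities of constant curvature, convex hypersurfaces, arXiv preprint (2024)

[22] Sui Z., Strictly locally convex hypersurfaces with prescribed curvature and boundary in space forms, *Comm. Partial Differential Equations* **45** (2020), arXiv:1805.08107; see also Theorems 1.11 and 1.12 of arXiv:1806.07205

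[23] Sullivan D., The density at infinity of a discrete group of hyperbolic motions, *Publ. Math. IHÉS* **50** (1979), 171–202

[24] Wang B., Hypersurfaces of constant higher order mean curvature in hyperbolic space with prescribed asymptotic boundary at infinity, arXiv:2609.01565

[25] Warren M., Yuan Y., Hessian estimates for the sigma-2 equation in dimension 3, *Comm. Pure Appl. Math.* **62** (2009), 305–321
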